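\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Factor and embedding theorems for weighted entropy]
{Factor and embedding theorems for weighted topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Boyle's factor theorem and Krieger's embedding theorem from
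subshifts to factor maps, with weighted topological entropy in the role
of entropy.
Under conditions at periodic points and at the endpoint weights, a
factor map on a mixing shift of finite type maps onto a second one if
and only if its weighted entropy is larger for all $0\leq w\leq1$, and
embeds in it if and only if its weighted entropy is smaller for all
$0\leq w\leq\infty$.
It follows that every additive invariant of such maps that is monotone
under factors is an integral of the Feng--Huang weighted entropies.
We also obtain a criterion for the existence of equivariant Lipschitz
surjections between Bedford--McMullen carpets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}

The aim of this paper is to show that weighted topological entropy
decides when one factor map can be coded onto, or into, another.

Let $\pi\colon X\to Y$ be a factor map between dynamical systems, and
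let $0\leq w\leq 1$.
Feng and Huang \cite{FH} defined a number $h^w(\pi)$ modeled on the
Hausdorff dimension of self-affine carpets.
Tsukamoto \cite{Tsu23} gave a second definition by two-step covering
numbers.
Both satisfy the variational principle
\[
h^w(\pi)=\sup_\mu\left\{wh_\mu(X)+(1-w)h_{\pi_*\mu}(Y)\right\},
\]
where $\mu$ runs over the invariant probability measures on $X$.
The recent paper \cite{Tsu26} compares the two definitions on
non-invariant sets, with the goal of exposing the combinatorics behind
them.

These works tell us how to define and evaluate $h^w(\pi)$.
They leave open what the function $w\mapsto h^w(\pi)$ says about $\pi$,
and whether other invariants of the same kind exist.
For the ordinary entropy $h(X)$, the first question is answered by two
basic theorems of symbolic dynamics.
When the periodic points allow it, a mixing shift of finite type (SFT)
maps onto every mixing SFT of smaller entropy (Boyle \cite{Boyle}) and
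contains a copy of every subshift of smaller entropy
(Krieger \cite{Krieger}).
We prove the corresponding theorems for factor maps.

Subshifts are two-sided and have finite alphabets.
We write $\cL_n(X)$ for the set of words of length $n$ in $X$.
A \textbf{code} is a continuous shift-commuting map between subshifts,
and a \textbf{factor code} is a surjective one.
A \textbf{morphism} from a factor code $\pi$ to a factor code $\pi'$ is
a pair of codes $(\varphi,\psi)$ making the following diagram commute:
\[
\begin{tikzcd}
X \arrow[r,"\varphi"] \arrow[d,"\pi"'] & X' \arrow[d,"\pi'"] \\
Y \arrow[r,"\psi"] & Y'
\end{tikzcd}
\]
We say that $\pi'$ is a \textbf{factor} of $\pi$ if $\varphi$ and
$\psi$ can be chosen surjective, and that $\pi$ \textbf{embeds} in
$\pi'$ if they can be chosen injective.

For a map $f\colon A\to B$ between finite sets, set
\[
Z_w(f)=\sum_{b\in f(A)}|f^{-1}(b)|^w\quad(0\leq w<\infty),
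\qquad
Z_\infty(f)=\max_{b\in B}|f^{-1}(b)|.
\]
After recoding $X$, we may assume that $\pi$ acts symbol by symbol, so
that it maps $\cL_n(X)$ onto $\cL_n(Y)$.
The \textbf{$w$-weighted topological entropy} of $\pi$ is
\begin{equation}\label{eq: definition}
h^w(\pi)=\lim_{n\to\infty}\frac1n\log Z_w\left(\pi|_{\cL_n(X)}\right)
\qquad(0\leq w\leq\infty).
\end{equation}
Sums of this form go back to \cite{BF,Feng}.
For $0\leq w\leq1$ they are the two-step covering numbers of
\cite{Tsu23}, so \eqref{eq: definition} is the quantity discussed
above.
In particular, $h^0(\pi)=h(Y)$ and $h^1(\pi)=h(X)$.
The number $h^\infty(\pi)$ is the growth rate of the largest fiber.

Following Yoo \cite{Yoo}, we call $\pi'$ \textbf{fiber-mixing} if, for
any two points $x,\tilde x$ of a fiber of $\pi'$, that fiber contains a
point that is left asymptotic to $x$ and right asymptotic to
$\tilde x$.
Symbol-by-symbol maps between full shifts, which model
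Bedford--McMullen carpets, are fiber-mixing.

Our main results are the following two theorems.

\begin{theorem}[Factor theorem]\label{theorem: factor}
Let $\pi\colon X\to Y$ and $\pi'\colon X'\to Y'$ be factor codes, where
$X$ and $X'$ are mixing SFTs, $h(X)>h(X')$ and $h(Y)>h(Y')$.
Assume one of the following conditions:
\begin{enumerate}
\item[(a)] the least period of each periodic point of $Y$ is divisible
by that of some periodic point of $X'$
(for example, $X'$ has a fixed point);
\item[(b)] $\pi'$ is fiber-mixing, and there is a morphism from $\pi$
to $\pi'$.
\end{enumerate}
Then $\pi'$ is a factor of $\pi$ if and only if
\[
h^w(\pi)>h^w(\pi')\qquad\text{for all }0<w<1.
\]
\end{theorem}

Let $\pi_p$ denote the restriction of $\pi$ to the preimage of the set
of points of least period $p$ in $Y$.

\begin{theorem}[Embedding theorem]\label{theorem: embedding}
Let $\pi\colon X\to Y$ and $\pi'\colon X'\to Y'$ be factor codes, where
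$X$ is any subshift, $X'$ is a mixing SFT, $h(Y)<h(Y')$ and
$h^\infty(\pi)<h^\infty(\pi')$.
Assume one of the following conditions:
\begin{enumerate}
\item[(a)] each periodic point of $Y$ has only one preimage
(for example, $Y$ has no periodic points);
\item[(b)] $\pi'$ is fiber-mixing.
\end{enumerate}
Then $\pi$ embeds in $\pi'$ if and only if $\pi_p$ embeds in $\pi'$ for
all $p\geq1$ and
\[
h^w(\pi)<h^w(\pi')\qquad\text{for all }0<w<\infty.
\]
\end{theorem}

Thus the range $0\leq w\leq 1$, which came from fractal geometry, is
exactly the range that governs factors, whereas embeddings also involve
the weights $w>1$.
The reason is that a surjective morphism may merge fibers, and
$(t_1+t_2)^w\leq t_1^w+t_2^w$ holds only for $w\leq1$.

\begin{remark}\label{remark: main theorems}
Some comments on the hypotheses are in order.
\begin{enumerate}
\item[(1)]
The entropy hypotheses are the strict inequalities at the two endpoint
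weights.
The corresponding weak inequalities are necessary
(\S\ref{section: necessity}).
We do not treat equality at an endpoint, which contains the classical
equal entropy factor problem.
\item[(2)]
The endpoints do not control the other weights
(\S\ref{section: examples}).
In fact, no open interval of weights can be left out of
Theorem \ref{theorem: factor} (Remark \ref{remark: all weights}).
\item[(3)]
Theorem \ref{theorem: embedding} fails if (a) and (b) are both dropped
(Example \ref{example: fiber-mixing}).
\item[(4)]
For identity maps, Theorem \ref{theorem: factor} is Boyle's theorem for
mixing SFTs.
Next, let $\tau\colon V\to Y'$ be a factor code on a mixing SFT.
Apply Theorem \ref{theorem: embedding} to $\pi=\mathrm{id}_X$ and to
the map $\pi'(v,z)=\tau(v)$ on $V\times\{0,1\}^{\Z}$.
This gives MacDonald's criterion \cite{MacDonald} for embedding $X$ in
$V$ so that $\tau$ is injective on the image.
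Krieger's theorem is the case $\tau=\mathrm{id}$.
\end{enumerate}
\end{remark}

MacDonald's theorem is the closest earlier result that we know.
Its source map has one-point fibers, so only the weight $w=0$ is
visible there.
Our proofs use the marker technique of Krieger and Boyle, and we take
the term ``stamp'' from \cite{MacDonald}.
The main new ingredient is Proposition \ref{proposition: coding}, which
turns inequalities between weighted entropies into block codes that
respect fibers.
It is close in spirit to the work of Jensen \cite{Jensen} and
Jensen--Vrana \cite{JV}, where tensor powers of probability vectors are
compared by their R\'enyi entropies.

\subsection{Applications}

The first application says that weighted entropies are the only
invariants of their kind.
Let $\mathcal C$ be the class of factor codes whose domain is a mixing
SFT.
It is closed under products, and we write $\pi^{\times n}$ for the
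$n$-fold product of $\pi$.

\begin{corollary}\label{corollary: uniqueness}
\begin{enumerate}
\item[(1)] Let $\pi,\pi'\in\mathcal C$.
Then $h^w(\pi)\geq h^w(\pi')$ for all $0\leq w\leq1$ if and only if
there is $\rho\in\mathcal C$ such that $(\pi')^{\times n}$ is a factor
of $\rho\times\pi^{\times n}$ for all $n\geq1$.
\item[(2)] Suppose that $I\colon\mathcal C\to\mathbb R$ satisfies
$I(\pi\times\pi')=I(\pi)+I(\pi')$, and that $I(\pi)\geq I(\pi')$
whenever $\pi'$ is a factor of $\pi$.
Then there is a unique finite Borel measure $m$ on $[0,1]$ with
\[
I(\pi)=\int_{[0,1]}h^w(\pi)\,dm(w)\qquad(\pi\in\mathcal C).
\]
\end{enumerate}
\end{corollary}

Part (2) is an analogue of the theorem of Mu, Pomatto, Strack and Tamuz
\cite{MPST} on R\'enyi divergences, and we deduce it from (1) along the
lines of their argument.

The second application concerns carpets.
Let $a>b\geq2$ be integers, and let $T(x,y)=(ax,by)$ on
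$\mathbb R^2/\Z^2$.
A nonempty digit set $D\subset\{0,\dots,a-1\}\times\{0,\dots,b-1\}$
defines the $T$-invariant carpet
\[
K_D=\Bigl\{\sum_{k\geq1}(i_ka^{-k},j_kb^{-k})\Bigm|(i_k,j_k)\in D\Bigr\}.
\]
Set $Z_w(D)=\sum_jt_j^w$, where the $t_j$ are the cardinalities of the
nonempty rows of $D$.
The Hausdorff dimension of $K_D$ is $\log_bZ_w(D)$ with $w=\log_ab$
\cite{Bedford,McMullen}.
We call $D$ \textbf{separated} if, for all $(i,j)\in D$, the numbers
$i$ and $j$ are even, $i\leq a-2$ and $j\leq b-2$.

\begin{corollary}\label{corollary: carpets}
Let $D$ and $D'$ be separated, and suppose that $D$ has more digits and
more nonempty rows than $D'$.
Then there is a Lipschitz map of $K_D$ onto $K_{D'}$ commuting with $T$
if and only if $Z_w(D)>Z_w(D')$ for all $0<w<1$.
\end{corollary}

The third application is a generator theorem for arbitrary ergodic
extensions.
Kifer and Weiss \cite{KW} coded the fibers of an extension into a full
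shift.
Here the base and the fibers are coded together into a prescribed
factor code.

\begin{corollary}\label{corollary: generator}
Let $\pi'\colon X'\to Y'$ belong to $\mathcal C$.
Let $\mathbf X\to\mathbf Y$ be a factor map between ergodic
automorphisms of nonatomic standard probability spaces, with finite
entropies $h(\mathbf Y)=\alpha$ and $h(\mathbf X)=\alpha+\beta$.
Suppose that $\beta<h^\infty(\pi')$ and $\alpha+w\beta<h^w(\pi')$ for
all $0\leq w<\infty$.
Then $\mathbf X\to\mathbf Y$ is isomorphic to
$\pi'\colon(X',\mu)\to(Y',\pi'_*\mu)$ for some invariant probability
measure $\mu$ on $X'$.
\end{corollary}

The necessity of the entropy conditions is proved in
\S\ref{section: necessity}.
In \S\ref{section: coding} we construct the block codes, and in
\S\ref{section: factor} and \S\ref{section: embedding} we assemble them
into morphisms.
These four sections use no measure theory.
The corollaries are proved in \S\ref{section: applications}.

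\subsection{Use of generative AI}
This paper, including its proofs, was produced by an AI system
(Claude).
It has not been refereed.

\section{Necessity of the entropy conditions}\label{section: necessity}

\subsection{Counting words}

We refer to \cite{LM} for the basics of symbolic dynamics.
Intervals are intervals of integers, and $x_I$ is the restriction of a
sequence $x$ to $I$.
A code has \textbf{radius} $r$ if the $i$-th symbol of the image of $x$
is determined by $x_{[i-r,i+r]}$.

Let $\pi$ act symbol by symbol.
The image of a word $\xi$ is called its \textbf{label} and is denoted
by $\bar\xi$.
For a set $F$ of words of equal length, we write $Z_w(F)=Z_w(\pi|_F)$.
This quantity increases with $F$, and it satisfies
$Z_w(FF')=Z_w(F)Z_w(F')$, where $FF'$ is the set of concatenations.
Hence the limit \eqref{eq: definition} exists by subadditivity.
For sets $F_1,\dots,F_q$ of words of the same length and finite $w$, we
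have
\begin{align}
Z_w(F_1\cup\dots\cup F_q)&\leq q^{1+w}\max_iZ_w(F_i),
\label{eq: union upper}\\
Z_w(F_1\cup\dots\cup F_q)&\geq q^{\min(w,1)}\min_iZ_w(F_i)
\quad\text{if the $F_i$ are disjoint}.
\label{eq: union lower}
\end{align}
Both follow by applying
$q^{\min(w,1)-1}\sum t_i^w\leq(\sum t_i)^w\leq q^w\sum t_i^w$ to each
fiber, with $0^0=0$.
For $w=\infty$, \eqref{eq: union upper} holds with the constant $q$.

\begin{lemma}\label{lemma: monotone}
Let $(\varphi,\psi)$ be an embedding of $\pi$ in $\pi'$, both acting
symbol by symbol.
Then $h^w(\pi)\leq h^w(\pi'|_{\varphi(X)})$ for all
$0\leq w\leq\infty$.
In particular, \eqref{eq: definition} does not depend on the recoding.
\end{lemma}

\begin{proof}
Let $r$ be a radius for $\varphi$, $\psi$ and their inverses on the
images.
For $\xi\in\cL_n(X)$, choose $x\in X$ with $x_{[0,n)}=\xi$, and set
$\Phi(\xi)=\varphi(x)_{[-r,n+r)}$.
Then $\Phi$ is injective, and the label of $\Phi(\xi)$ determines
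$\bar\xi$.
For a given $\bar\xi$, this label takes at most $C=|\cL_1(Y)|^{4r}$
values.
So we can assign to the fibers of $\cL_n(X)$ distinct fibers of
$\cL_{n+2r}(\varphi(X))$ that are at least $1/C$ times as large.
The lemma follows.
\end{proof}

A factor code on a mixing SFT can be recoded so that its domain is the
set of bi-infinite edge paths in a primitive directed graph and it acts
symbol by symbol.
We always use such a presentation.
We fix a vertex $o$, and a \textbf{loop} means a path from $o$ to $o$.
Choose $c_0$ so that any two vertices are joined by paths of every
length $\geq c_0$.

\begin{lemma}\label{lemma: loops}
Let $\pi\in\mathcal C$ and $0\leq w\leq\infty$.
\begin{enumerate}
\item[(1)] Every set $F$ of loops of length $n$ satisfies
$Z_w(F)\leq e^{nh^w(\pi)}$.
\item[(2)] There is $C>0$ with the following property.
For every set $F$ of paths of equal length, there are paths
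$\kappa,\kappa'$ of length $c_0$ and a set of loops
$F^\circ\subset\kappa F\kappa'$ with $Z_w(F^\circ)\geq Z_w(F)/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Z_w(F)^k=Z_w(F^k)\leq Z_w(\cL_{kn}(X))$ for all $k$.

(2) Split $F$ according to the initial and terminal vertices.
Select one part by \eqref{eq: union upper}, and join its two vertices
to $o$.
\end{proof}

The next lemma says that forbidding a word lowers the weighted entropy.

\begin{lemma}\label{lemma: strict}
Let $\pi\in\mathcal C$ and $0<w<\infty$.
Fix a path $\omega$, and let $F_n$ be the set of paths of length $n$
that do not contain $\omega$.
Then
\[
\lim_{n\to\infty}\frac1n\log Z_w(F_n)<h^w(\pi).
\]
\end{lemma}

\begin{proof}
Set $h=h^w(\pi)$.
Since $F_{n+n'}\subset F_nF_{n'}$, the limit exists and equals the
infimum.
If it equals $h$, then $Z_w(F_n)\geq e^{nh}$ for all $n$.
Take a loop $\tilde\omega$ containing $\omega$, and set
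$a=c_0+|\tilde\omega|$.
For $1\leq i\leq q$, consider
\[
E_i=F_{ai}^\circ\,\tilde\omega\,F_{a(q+1-i)}^\circ .
\]
These are sets of loops of length $n=a(q+1)+4c_0+|\tilde\omega|$.
A loop in $E_i$ contains $\omega$ within the interval
$[c_0,c_0+a(i+1))$, whereas a loop in $E_j$ with $j>i$ does not.
So the $E_i$ are disjoint.
By \eqref{eq: union lower} and Lemma \ref{lemma: loops},
\[
q^{\min(w,1)}C^{-2}e^{a(q+1)h}\leq Z_w(E_1\cup\dots\cup E_q)\leq e^{nh}.
\]
This is false for large $q$.
\end{proof}

\subsection{Proof of the ``only if'' parts}\label{subsection: only if}

Suppose that $(\varphi,\psi)$ is an embedding in the setting of
Theorem \ref{theorem: embedding}.
It restricts to an embedding of each $\pi_p$.
Since $h(Y)<h(Y')$, we have $\varphi(X)\neq X'$, so $\varphi(X)$ omits
some path.
Lemmas \ref{lemma: monotone} and \ref{lemma: strict} give
$h^w(\pi)<h^w(\pi')$ for $0<w<\infty$.

Next, let $(\varphi,\psi)$ be a surjective morphism of radius $r$
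between members of $\mathcal C$.
Then $\varphi$ induces a surjection
$\Phi\colon\cL_{n+2r}(X)\to\cL_n(X')$ that sends each fiber of $\pi$
into a fiber of $\pi'$.
For $0\leq w\leq1$, the subadditivity of $t\mapsto t^w$ gives
\begin{equation}\label{eq: merging}
Z_w(\cL_n(X'))\leq Z_w(F)\qquad\text{whenever }\Phi(F)=\cL_n(X').
\end{equation}
In particular, $h^w(\pi')\leq h^w(\pi)$.

Now assume $h(X)>h(X')$.
By the pigeonhole principle, there are two distinct long paths
$\omega^-,\omega^+$ of equal length with the same first $2r+1$ edges,
the same last $2r+1$ edges and the same image under $\Phi$.
Say that $\omega^-$ is lexicographically smaller.
Replacing an occurrence of $\omega^+$ in a path by $\omega^-$ produces
a smaller path with the same image.
Hence the smallest preimage of any word does not contain $\omega^+$.
We may therefore apply \eqref{eq: merging} to the set $F$ of paths
omitting $\omega^+$.
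Lemma \ref{lemma: strict} then gives $h^w(\pi')<h^w(\pi)$ for $0<w<1$.

\section{Construction of block codes}\label{section: coding}

In \S\S\ref{subsection: rectangles}--\ref{subsection: coding} we fix a
factor code $\tau\in\mathcal C$ with $h^0(\tau)>0$.
Loops and labels refer to $\tau$.
Later $\tau$ will be the code with the larger entropies, namely $\pi$
in Theorem \ref{theorem: factor} and $\pi'$ in
Theorem \ref{theorem: embedding}.

\subsection{Rectangles}\label{subsection: rectangles}

An \textbf{$s\times t$ rectangle} is a nonempty set of loops of a
common length $m$ that has $s$ different labels, each carried by
exactly $t$ of its loops.
Its \textbf{type} is the point $\frac1m(\log s,\log t)$.
Let $\cR\subset\mathbb R^2$ be the closure of the set of all types.

A concatenation of rectangles is a rectangle.
If $R_1$ and $R_2$ have lengths $m_1$ and $m_2$, then the type of
$R_1^{m_2}R_2^{m_1}$ is the midpoint of their types.
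Thus $\cR$ is compact and convex.
We have
\begin{equation}\label{eq: support function}
\max_{(\alpha,\beta)\in\cR}(\alpha+w\beta)=h^w(\tau)\quad(0\leq w<\infty),
\qquad
\max_{(\alpha,\beta)\in\cR}\beta=h^\infty(\tau).
\end{equation}
Indeed, ``$\leq$'' is Lemma \ref{lemma: loops} (1).
For ``$\geq$'', let $F$ be the set of all loops of length $n$.
By Lemma \ref{lemma: loops} (2), $Z_w(F)$ grows at the rate
$h^w(\tau)$.
Let $s_j$ be the number of labels whose fiber in $F$ has cardinality in
$[2^j,2^{j+1})$.
If $s_j>0$, then $F$ contains an $s_j\times2^j$ rectangle.
Only $O(n)$ indices $j$ occur, and $Z_w(F)\leq2^w\sum_js_j2^{jw}$.
This proves the case of finite $w$.
For $w=\infty$, use the largest fiber of $F$, which is itself a
rectangle.

\begin{lemma}\label{lemma: separation}
Let $(\alpha,\beta)\in\mathbb R^2$.
\begin{enumerate}
\item[(1)] If $\alpha+w\beta<h^w(\tau)$ for all $0\leq w\leq1$, then
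some $(\alpha_1,\beta_1)\in\cR$ satisfies $\alpha_1>\alpha$ and
$\alpha_1+\beta_1>\alpha+\beta$.
\item[(2)] If $\alpha+w\beta<h^w(\tau)$ for all $0\leq w<\infty$ and
$\beta<h^\infty(\tau)$, then some $(\alpha_1,\beta_1)\in\cR$ satisfies
$\alpha_1>\alpha$ and $\beta_1>\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\cR$ misses the open convex cone defined by the two
inequalities.
By the separation theorem, there are $p,q\geq0$ with $p+q=1$ such that
$p\alpha_1+q(\alpha_1+\beta_1)\leq p\alpha+q(\alpha+\beta)$ on $\cR$.
This contradicts \eqref{eq: support function} for $w=q$.

(2) Otherwise we get $p\alpha_1+q\beta_1\leq p\alpha+q\beta$ on $\cR$
in the same way.
This contradicts \eqref{eq: support function} for
$w=q/p\in[0,\infty]$.
\end{proof}

\subsection{Stamps}

We need words that mark the boundaries of blocks and can be recognized
from the labels alone.
Since $h^0(\tau)>0$, there are loops $\gamma_0,\gamma_1$ of the same
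length $g$ with $\bar\gamma_0\neq\bar\gamma_1$.

Let $u$ be a finite or infinite word.
A position $i$ is a \textbf{break} of $u$ if $u_i$ and $u_{i+g}$ are
both defined and are different.
A \textbf{gap} is a pair of consecutive breaks $i<i'$, and its length
is $i'-i$.
Its \textbf{span} is the subword $u_{[i+1,i'+g)}$, which has length
$i'-i+g-1$ and has no break.
We call $u$ \textbf{$L$-plain} if each of its subwords of length $L$
has a break.
A loop is $L$-plain if its label is.

For $J\geq1$, we define the \textbf{stamp}
\[
\zeta_J=\gamma_1\gamma_0^J\gamma_1 .
\]
Let $\Delta\subset[0,g)$ be the set of positions where $\bar\gamma_0$
and $\bar\gamma_1$ differ.
The set of breaks of $\bar\zeta_J$ is $\Delta\cup(Jg+\Delta)$.
So $\bar\zeta_J$ has a \textbf{central gap}, which starts at
$\max\Delta$ and has length
\[
\lambda_J=Jg+\min\Delta-\max\Delta .
\]

\begin{lemma}\label{lemma: stamp}
Let $u$ be an $L$-plain word, possibly empty.
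In $\bar\zeta_Ju\bar\zeta_{J'}$, all gaps other than the two central
gaps have length less than $L+3g$.
Hence, if $\lambda_J\geq L+3g$, then $\bar\zeta_J$ occurs in
$\bar\zeta_Ju\bar\zeta_J$ only as the prefix and the suffix.
\end{lemma}

\begin{proof}
The span of a non-central gap contains fewer than $2g$ symbols of each
stamp and fewer than $L$ symbols of $u$.
This gives the bound.
Each occurrence of $\bar\zeta_J$ produces a gap of length $\lambda_J$
at a fixed offset, which gives the second statement.
\end{proof}

\subsection{The coding proposition}\label{subsection: coding}

Let $\rho$ be a factor code between arbitrary subshifts.
A sequence of surjections $f_n\colon A_n\to B_n$ between nonempty
finite sets is called \textbf{$\rho$-bounded} if
\[
\limsup_{n\to\infty}\frac1n\log Z_w(f_n)\leq h^w(\rho)
\qquad(0\leq w\leq\infty).
\]

\begin{proposition}\label{proposition: coding}
Consider the two hypotheses
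\begin{itemize}
\item[(F)] $h^w(\rho)<h^w(\tau)$ for all $0\leq w\leq1$;
\item[(E)] $h^w(\rho)<h^w(\tau)$ for all $0\leq w\leq\infty$.
\end{itemize}
Under either of them, there is $L$ with the following property.
For every $\rho$-bounded sequence $f_n\colon A_n\to B_n$ and all
sufficiently large $n$, there are sets $F_b$ $(b\in B_n)$ of $L$-plain
loops of length $n$ such that
\begin{enumerate}
\item[(1)] $|F_b|\geq|f_n^{-1}(b)|$;
\item[(2)] loops in different sets $F_b$ have different labels;
\item[(3)] under {\rm(E)}, all loops in one set $F_b$ have the same
label.
\end{enumerate}
\end{proposition}

It is important that $L$ does not depend on the sequence $(f_n)$.

\begin{proof}
Set $\ell(\alpha,\beta)=\alpha+\beta$ in case (F), and
$\ell(\alpha,\beta)=\beta$ in case (E).
We say that $(\alpha_1,\beta_1)$ \emph{$\delta$-dominates}
$(\alpha,\beta)$ if
\[
\alpha_1>\alpha+\delta,\qquad
\ell(\alpha_1,\beta_1)>\ell(\alpha,\beta)+\delta .
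\]

\step{Step 1. Choosing finitely many rectangles.}
Let $Q$ be the compact set of all $(\alpha,\beta)\in[0,\infty)^2$ with
$\beta\leq h^\infty(\rho)$ and $\alpha+w\beta\leq h^w(\rho)$ for all
$0\leq w<\infty$.
By Lemma \ref{lemma: separation}, each point of $Q$ is
$2\delta$-dominated by the type of some rectangle for some $\delta>0$.
This is an open condition.
By compactness, there are a single $\delta>0$, a neighborhood $U$ of
$Q$ and rectangles $R_1,\dots,R_k$ such that each point of $U$ is
$2\delta$-dominated by the type of some $R_i$.
Passing to powers does not change types.
So we may assume that the $R_i$ have a common length $m$, as large as
we wish.

\step{Step 2. Making them plain.}
For large $n$, set $q=\lfloor(n-c_0)/(m+2g)\rfloor$, choose a loop
$e_n$ of length $n-q(m+2g)$, and define
\[
R_i^{(n)}=(R_i\gamma_0\gamma_1)^q\,e_n .
\]
This is a rectangle of length $n$.
The word $\bar\gamma_0\bar\gamma_1$ has a break and
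$|e_n|<c_0+m+2g$, so the loops of $R_i^{(n)}$ are $L$-plain for
$L=2m+c_0+6g$.
As $n\to\infty$, the type of $R_i^{(n)}$ tends to $m/(m+2g)$ times the
type of $R_i$.
We fix $m$ so large that, for all large $n$, each point of $U$ is
$\delta$-dominated by the type of some $R_i^{(n)}$.
This fixes $L$.

\step{Step 3. Sorting the fibers of $f_n$.}
Let $B_{n,j}$ be the set of $b\in B_n$ with
$2^j\leq|f_n^{-1}(b)|<2^{j+1}$, and set $s_j=|B_{n,j}|$.
We consider only those $j$ with $s_j>0$.
We have $s_j2^{jw}\leq Z_w(f_n)$ and $2^j\leq Z_\infty(f_n)$.
Hence only $O(n)$ indices $j$ occur.
Moreover, the points $\frac1n(\log s_j,\log2^j)$ stay bounded and can
accumulate only on $Q$ as $n\to\infty$.
For large $n$, they all lie in $U$.

By Step 2, we can attach to each $j$ an $S_j\times T_j$ rectangle of
$L$-plain loops of length $n$ with
\[
S_j\geq e^{\delta n}s_j,\qquad S_jT_j\geq e^{\delta n}s_j2^j,
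\]
and with $T_j\geq e^{\delta n}2^j$ in case (E).
Set $d_j=\lceil2^{j+1}/T_j\rceil$.
In case (E), we have $d_j=1$ for large $n$.
In both cases,
\begin{equation}\label{eq: demand}
s_jd_j\leq s_j+2s_j2^j/T_j\leq3e^{-\delta n}S_j .
\end{equation}

\step{Step 4. Distributing the labels.}
We give to each $b\in B_{n,j}$ a set of $d_j$ labels of the rectangle
attached to $j$, using no label twice.
To do so, treat the indices $j$ in increasing order of $s_jd_j$.
The indices up to and including $j$ require at most $O(n)s_jd_j$ labels
in total.
By \eqref{eq: demand}, this is less than $S_j$ for large $n$, so enough
labels are always available.

Let $F_b$ be the set of loops of that rectangle carrying one of the
labels given to $b$.
Then $|F_b|=d_jT_j\geq2^{j+1}$, and (1)--(3) hold.
\end{proof}

\subsection{Connecting paths}

We also need to join paths in the graph of $\pi'$ by a rule that is
compatible with labels.

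\begin{lemma}\label{lemma: connecting}
Let $\pi'\in\mathcal C$.
There is $c\geq1$ such that, for every vertex $v$ and every path $\xi$
of length $c$, we can choose paths of length $2c$,
\begin{itemize}
\item $\kappa(v,\xi)$ from $v$ to the terminal vertex of $\xi$,
\item $\kappa(\xi,v)$ from the initial vertex of $\xi$ to $v$,
\end{itemize}
whose labels depend only on $v$ and $\bar\xi$ if $\pi'$ is
fiber-mixing.
\end{lemma}

\begin{proof}
Only the fiber-mixing case needs a proof.
We first show the following for all large $k$: if two paths $\xi,\eta$
indexed by $[-k,k]$ have the same label, then some path with this label
leads from the initial vertex of $\xi$ to the terminal vertex of
$\eta$.

Otherwise, a sequence of counterexamples $(\xi,\eta)$ converges to a
pair of points $x,\tilde x$ in one fiber.
This fiber contains a point $z$ that agrees with $x$ on
$(-\infty,-k_0]$ and with $\tilde x$ on $[k_0,\infty)$ for some $k_0$.
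Far along the sequence, $\xi_{[-k,-k_0)}z_{[-k_0,k_0]}\eta_{(k_0,k]}$
is a path of the required kind, which is a contradiction.

Take $c=2k+1\geq c_0$ with $k$ large, and fix a path $\eta_u$ with
label $u$ for each $u\in\cL_c(Y')$.
To form $\kappa(v,\xi)$ with $\bar\xi=u$, follow a fixed path of length
$c$ from $v$ to the initial vertex of $\eta_u$, and then a path with
label $u$ to the terminal vertex of $\xi$.
The definition of $\kappa(\xi,v)$ is symmetric.
\end{proof}

\section{Proof of Theorem \ref{theorem: factor}}\label{section: factor}

It remains to prove the ``if'' part.
We start with some morphism and overwrite it wherever $\pi(x)$ displays
a compatible string of code words.

\step{Step 1. A background morphism.}
In case (b), let $(\varphi_0,\psi_0)$ be the given morphism.
In case (a), we use Boyle's extension lemma \cite[Lemma 2.4]{Boyle}.
It implies that a subshift admits a code into a mixing SFT whenever the
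divisibility condition in (a) holds.
Take a code $\theta\colon Y\to X'$, and set $\varphi_0=\theta\circ\pi$
and $\psi_0=\pi'\circ\theta$.

Let $c$ and $\kappa$ be as in Lemma \ref{lemma: connecting}.
In both cases, for a vertex $v$ and an interval $I$ of length $c$, the
labels of $\kappa(v,\varphi_0(x)_I)$ and $\kappa(\varphi_0(x)_I,v)$
depend on $x$ only through $\pi(x)$.

\step{Step 2. Code words.}
Apply Proposition \ref{proposition: coding} (F) with $\tau=\pi$ and
$\rho=\pi'$ to obtain $L$.
Choose $J$ with $\lambda_J\geq L+3g$, and write $\zeta=\zeta_J$.
Let $f_n\colon\cL_{n+|\zeta|}(X')\to B_n$ send a path to the triple
consisting of its label, its initial vertex and its terminal vertex,
where $B_n$ is the set of triples that occur.
Each fiber of $\pi'$ splits into boundedly many fibers of $f_n$, so
$(f_n)$ is $\pi'$-bounded.
Fix a large $n$ with $N:=n+|\zeta|>4c$, and take the sets $F_b$ given
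by the proposition.

The label of a loop in $\zeta F_b$ is called a \textbf{code word} with
\textbf{value} $b$.
The value is well defined by property (2).
To each $\eta\in\cL_N(X)$ whose label is a code word with value $b$, we
assign a path $\Phi(\eta)\in f_n^{-1}(b)$.
By property (1), we can do this so that
\begin{equation}\label{eq: onto}
\Phi(\zeta F_b)=f_n^{-1}(b)\qquad(b\in B_n).
\end{equation}

\step{Step 3. Parsing a point of $Y$.}
An interval of length $N$ is a \textbf{block} of $y\in Y$ if $y$
displays a code word on it, immediately followed by $\bar\zeta$.
Every code word begins with $\bar\zeta$, so distinct blocks are
disjoint by Lemma \ref{lemma: stamp}.

Two blocks are \textbf{linked} if the second begins where the first
ends, and the terminal vertex in the value of the first equals the
initial vertex in the value of the second.
A block is \textbf{active} if it is linked to a block on each side.
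A \textbf{free interval} is a maximal interval that meets no active
block.
If a free interval borders an active block, then it contains the
neighboring block on that side.
Hence every free interval has length at least $N>4c$.

\step{Step 4. Definition of the morphism.}
Let $x\in X$, $y=\pi(x)$ and $z=\varphi_0(x)$.
On each active block $I$ of $y$, set $\varphi(x)_I=\Phi(x_I)$.
On each free interval, let $\varphi(x)$ agree with $z$, except near its
finite ends.
If the interval is $[i,j)$ and $i$ is finite, set
\[
\varphi(x)_{[i,i+2c)}=\kappa\left(v,z_{[i+c,i+2c)}\right),
\]
where $v$ is the terminal vertex in the value of the preceding active
block.
If $j$ is finite, set
\[
\varphi(x)_{[j-2c,j)}=\kappa\left(z_{[j-2c,j-c)},v'\right),
\]
where $v'$ is the initial vertex in the value of the following active
block.

The pieces fit together to form a path, so $\varphi(x)\in X'$.
The rules commute with the shift and read only a bounded window, so
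$\varphi$ is a code.
The label of $\varphi(x)$ depends only on $y$: on an active block it is
part of the value, and on a free interval this follows from Step 1.
Thus $\pi'\circ\varphi=\psi\circ\pi$ for a map $\psi\colon Y\to Y'$,
which is a code because $\pi$ is a quotient map.

\step{Step 5. Surjectivity.}
Cut a given $x'\in X'$ into the paths $\xi_k=x'_{[kN,(k+1)N)}$.
By \eqref{eq: onto}, there are loops $\eta_k\in\zeta F_{f_n(\xi_k)}$
with $\Phi(\eta_k)=\xi_k$.
Their concatenation is a point $x\in X$.
Each interval $[kN,(k+1)N)$ is a block of $\pi(x)$ with value
$f_n(\xi_k)$, and all these blocks are active.
Therefore $\varphi(x)=x'$.
Hence $\varphi$ is onto, and so is $\psi$.
This proves Theorem \ref{theorem: factor}.

\section{Proof of Theorem \ref{theorem: embedding}}
\label{section: embedding}

Again only the ``if'' part remains.
We cut $x$ into blocks at positions determined by $\pi(x)$, and encode
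each block separately.
This cannot be done where $\pi(x)$ has a long stretch of short period,
so there we use the given embeddings of the maps $\pi_p$.
In contrast to Krieger's theorem, $x$ need not be periodic along such a
stretch, and we have no bound on the radii of these embeddings.
The information they lose at the ends of a stretch is stored in special
blocks, whose length is chosen last.

\step{Step 1. Encodings.}
Apply Proposition \ref{proposition: coding} (E) with $\tau=\pi'$ and
$\rho=\pi$ to obtain $L$.
An \textbf{encoding of $\cL_k(X)$ of length $n$} is an injection of
$\cL_k(X)$ into the set of $L$-plain loops of length $n$, such that two
words have the same label under $\pi$ if and only if their images have
the same label under $\pi'$.
For each fixed $e\geq0$, the maps $\pi\colon\cL_{n+e}(X)\to\cL_{n+e}(Y)$
form a $\pi$-bounded sequence.
Hence
\begin{equation}\label{eq: encoding}
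\text{$\cL_k(X)$ has an encoding of length $k-e$ for all large $k$.}
\end{equation}

Choose $J$ with $\lambda_J\geq L+3g$.
Then choose $N>|\zeta_J|$ such that, for every $k\geq N$, there is an
encoding $\Phi_k$ of $\cL_k(X)$ of length $k-|\zeta_J|$.
Let $c$ and $\kappa$ be as in Lemma \ref{lemma: connecting}.

\step{Step 2. Markers and short periods.}
Let $Y_0$ be the finite set of points of $Y$ of least period less than
$N$, and set $X_0=\pi^{-1}(Y_0)$.
Injective codes preserve least periods.
So the embeddings of $\pi_1,\dots,\pi_{N-1}$ have disjoint images and
combine to an embedding $(\varphi_0,\psi_0)$ of $\pi|_{X_0}$.
Let $r$ be a radius for $\varphi_0$, $\psi_0$ and their inverses.
In case (a), $\pi|_{X_0}$ is a conjugacy.
After increasing $r$, we then choose the local rule of $\varphi_0$ so
that it reads only $\pi(x)$.

Krieger's marker lemma
(\cite[Lemma 2]{Krieger}, \cite[Lemmas 2.2 and 2.3]{Boyle}) provides a
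clopen set $O\subset Y$ with the following properties.
Call $i$ a \textbf{marker} of $y$ if the $i$-th shift of $y$ lies in
$O$.
Then distinct markers are at least $N$ apart, and every point without
markers belongs to $Y_0$.

A finite subshift is of finite type.
Fix $K\geq2r+1$ such that every word of length at least $2K+1$ whose
subwords of length $2K+1$ occur in $Y_0$ itself occurs in $Y_0$.
By compactness, there is $R$ such that $x_{[i-K,i+K]}$ occurs in $X_0$
whenever $y=\pi(x)$ has no marker in $[i-R,i+R]$.
We call such a position $i$ \textbf{deep}.
(If $Y_0$ is empty, there are no deep positions.)

At a deep position $i$, let $z_i$ be the edge that the local rule of
$\varphi_0$ assigns to $x_{[i-r,i+r]}$.
By the choice of $K$, the following hold on any interval of deep
positions.
\begin{enumerate}
\item[(D1)] The sequence $z$ is a path.
Its label is obtained from $y$ by the local rule of $\psi_0$, and has a
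period less than $N$.
\item[(D2)] If $[i-r,i+r]$ lies in the interval, then $z_{[i-r,i+r]}$
determines $x_i$, and its label determines $y_i$.
\item[(D3)] For a subinterval $I$ of length $c$, the labels of
$\kappa(o,z_I)$ and $\kappa(z_I,o)$ depend only on $y$.
\end{enumerate}
In case (a), (D3) holds because $z$ depends only on $y$.
In case (b), it follows from (D1) and Lemma \ref{lemma: connecting}.

\step{Step 3. Definition of the morphism.}
Set $\Lambda=2L+4c+N+4g$, and choose $J_1,J_2$ with
$\Lambda<\lambda_{J_1}<\lambda_{J_2}$.
By \eqref{eq: encoding}, we can choose
$M>R+2c+|\zeta_{J_2}|$ such that there are encodings $\Theta_1,\Theta_2$
of $\cL_{M+2r}(X)$ of lengths $M-|\zeta_{J_1}|-2c$ and
$M-|\zeta_{J_2}|-2c$.
Thus the constants are chosen in the order
\[
L,\quad J,\quad N,\quad r,\quad K,\quad R,\quad J_1,\quad J_2,\quad M.
\]

Let $x\in X$ and $y=\pi(x)$.
The markers of $y$ cut $\Z$ into intervals $[i,j)$, possibly infinite.
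An interval of length at most $3M$ is an \textbf{ordinary block}.
From a longer one we cut off an \textbf{entry block} $[i,i+M)$ if $i$
is finite, and an \textbf{exit block} $[j-M,j)$ if $j$ is finite.
What remains is a \textbf{core}.
A core has length greater than $M$, and all positions within distance
$c$ of it are deep.
We define $\varphi(x)$ on these pieces by the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
\hline
\text{ordinary block }I & \zeta_J\,\Phi_{|I|}(x_I)\\
\text{entry block }[i,i') &
\zeta_{J_1}\,\Theta_1(x_{[i-r,i'+r)})\,\kappa(o,z_{[i'-c,i')})\\
\text{core }I & z_I\\
\text{exit block }[j',j) &
\kappa(z_{[j',j'+c)},o)\,\Theta_2(x_{[j'-r,j+r)})\,\zeta_{J_2}\\
\hline
\end{array}
\]

The result is a path, which passes through $o$ at each marker.
The role of a position is determined by the markers within distance
$3M$ of it, so $\varphi\colon X\to X'$ is a code.
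By (D1), (D3) and the definition of an encoding, the label of
$\varphi(x)$ depends only on $y$.
Hence $\pi'\circ\varphi=\psi\circ\pi$ for a code $\psi\colon Y\to Y'$.

\step{Step 4. Recovering the partition.}

\begin{claim}\label{claim: partition}
The point $\psi(y)$ determines the partition of $\Z$ into ordinary
blocks, entry blocks, cores and exit blocks.
\end{claim}

\begin{proof}
Consider a gap of $\psi(y)$ that is not the central gap of one of the
stamps in the table.
Its span meets at most two stamps, in fewer than $2g$ symbols each.
It meets at most two encoded words, in fewer than $L$ symbols each.
It also contains at most $4c$ symbols of connecting paths, and meets at
most one core.

If the span contains fewer than $N+g$ symbols of a core, then the gap
has length less than $\Lambda$.
Otherwise, the label of that core has $N$ consecutive positions that
are not breaks.
By the periodicity in (D1), it has no break at all.
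The gap then has length greater than $M-g>\lambda_{J_2}$.

Since $\lambda_J<N<\Lambda$, the gaps of lengths $\lambda_{J_1}$ and
$\lambda_{J_2}$ are therefore exactly the central gaps in the entry and
exit blocks, respectively.
So $\psi(y)$ determines these blocks.
If there is at least one of them, the cores are determined as well.

If there is none, then either $\Z$ is a single core or all pieces are
ordinary blocks.
In the first case, $\psi(y)$ has a period less than $N$.
In the second case, Lemma \ref{lemma: stamp} shows that $\psi(y)$ has
gaps of length $\lambda_J$ and that any two of them start at least $N$
apart.
So it has no period less than $N$, and the two cases can be told apart.

Finally, within a maximal interval made of ordinary blocks, the gaps of
length $\lambda_J$ are exactly the central gaps, again by
Lemma \ref{lemma: stamp}.
They locate the beginning of each ordinary block.
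\end{proof}

\step{Step 5. Injectivity.}
By Claim \ref{claim: partition}, $\psi(y)$ determines the position and
the label of each encoded word.
These labels determine $y$ on the ordinary blocks and on the
$r$-neighborhoods of the entry and exit blocks.
For any remaining position $i$, the interval $[i-r,i+r]$ lies in a
core, so $y_i$ is determined by (D2).
Hence $\psi$ is injective.

The point $\varphi(x)$ determines $\psi(y)$, and hence the partition.
The injectivity of the encodings and (D2) then recover $x$ in the same
way.
Hence $\varphi$ is injective.
This proves Theorem \ref{theorem: embedding}.

\section{Proofs of the applications}\label{section: applications}

\subsection{Proof of Corollary \ref{corollary: uniqueness}}

By \eqref{eq: definition}, $h^w$ is additive under products.
The function $H_\pi\colon w\mapsto h^w(\pi)$ is continuous on $[0,1]$,
because $Z_w\leq Z_{w'}\leq Z_wZ_\infty^{w'-w}$ for $w\leq w'$.

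(1) The ``if'' part follows from \eqref{eq: merging}, which gives
$H_\rho+nH_\pi\geq nH_{\pi'}$ for all $n$.
Conversely, suppose that $H_\pi\geq H_{\pi'}$.
Let $\rho$ be the identity map of $X'\times\{0,1\}^{\Z}$.
Then $H_\rho+nH_\pi>nH_{\pi'}$ on $[0,1]$.
The base of $\rho\times\pi^{\times n}$ maps to $X'$, and hence
diagonally to $(X')^n$, so condition (a) of
Theorem \ref{theorem: factor} holds.
The theorem gives the assertion.

(2) If $H_\pi\geq H_{\pi'}$, then (1) gives
$I(\rho)+nI(\pi)\geq nI(\pi')$ for all $n$, so $I(\pi)\geq I(\pi')$.
Consequently,
\[
\tilde I(H_\pi-H_{\pi'})=I(\pi)-I(\pi')
\]
is a well-defined additive functional on a subgroup of $C[0,1]$, and it
is nonnegative on nonnegative functions.
Extend it to the rational span $\mathcal V$ of this subgroup.
The space $\mathcal V$ contains the constant function $\log2$.
Comparison with its rational multiples gives
$|\tilde I(f)|\leq\|f\|_\infty\tilde I(\log2)/\log2$.

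We claim that $\mathcal V$ is dense in $C[0,1]$.
Take a map between alphabets that has one fiber of size $t$ and $k$
fibers of size $1$.
The induced code between full shifts has weighted entropy
$\log(k+t^w)$.
So $\mathcal V$ contains $k\left(\log(k+t^w)-\log k\right)$, which
tends uniformly to $t^w$ as $k\to\infty$.
The functions $w\mapsto t^w$ $(t=1,2,\dots)$ span a unital algebra that
separates points.
The claim follows from the Stone--Weierstrass theorem.

Thus $\tilde I$ extends uniquely to a positive linear functional on
$C[0,1]$, and the Riesz representation theorem gives $m$.
Both $I$ and $H$ vanish on the identity map of a point, so
$I(\pi)=\tilde I(H_\pi)=\int h^w(\pi)\,dm(w)$.
The density of $\mathcal V$ also gives the uniqueness of $m$. \qed

\begin{remark}\label{remark: all weights}
Let $U\subset(0,1)$ be a nonempty open interval.
The density argument used only codes between full shifts.
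Hence there are two such codes $\pi,\pi'$ for which $H_\pi-H_{\pi'}$ is
positive on $[0,1]\setminus U$ and negative somewhere in $U$.
Then $\pi'$ is not a factor of $\pi$, and only the weights in $U$
detect this.
\end{remark}

\subsection{Proof of Corollary \ref{corollary: carpets}}

Let $\pi$ be the code on $D^{\Z}$ that sends each digit to its row, and
define $\pi'$ likewise.
Then $h^w(\pi)=\log Z_w(D)$.
By Theorem \ref{theorem: factor}, it suffices to show that the required
Lipschitz map exists if and only if $\pi'$ is a factor of $\pi$.

Two expansions in base $b$ with even digits $\leq b-2$ that first
differ at the $k$-th place are at least $b^{-k}$ apart in
$\mathbb R/\Z$.
The same holds in base $a$.
In particular, $(K_D,T)$ is conjugate to the one-sided full shift on
$D$.

Let $(\varphi,\psi)$ be a surjective morphism.
After composing with a power of the shift, we may assume that the
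$k$-th output symbol of each code depends only on the input symbols in
$[k,k+r]$.
Then $\varphi$ induces a surjection $f\colon K_D\to K_{D'}$ commuting
with $T$.
Consider two points of $K_D$ at distance $d$ in the maximum metric.
Their digits agree at all places $k$ with $a^{-k}>d$, and their rows
agree at all places $k$ with $b^{-k}>d$.
So the first coordinates of their images differ by at most $a^{r+1}d$.
The rows of the images are computed by $\psi$, so the second
coordinates differ by at most $b^{r+1}d$.
Hence $f$ is Lipschitz.

Conversely, let $f\colon K_D\to K_{D'}$ be a $C$-Lipschitz surjection
commuting with $T$.
It is given by a local rule, which also defines a factor code
$\varphi\colon D^{\Z}\to(D')^{\Z}$.
Let $p,q\in K_D$ have the same second coordinate.
Prefixing their expansions by a common word of length $k$ gives points
$p_k,q_k\in K_D$ at distance at most $a^{-k}$, with $T^kp_k=p$ and
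$T^kq_k=q$.
So the second coordinates of $f(p)=T^kf(p_k)$ and $f(q)=T^kf(q_k)$
differ by at most $C(b/a)^k$.
Letting $k\to\infty$, we see that they are equal.
Thus $\pi'\circ\varphi$ is constant on the fibers of $\pi$, and $\pi'$
is a factor of $\pi$. \qed

\subsection{Proof of Corollary \ref{corollary: generator}}

Apply Lemma \ref{lemma: separation} (2) with $\tau=\pi'$ to get
$(\alpha_1,\beta_1)\in\cR$ with $\alpha_1>\alpha$ and $\beta_1>\beta$.
We use two known results.
\begin{itemize}
\item Any finite probability vector with Shannon entropy greater than
the relative entropy $\beta$ is the distribution of a partition that
generates $\mathbf X$ together with $\mathbf Y$.
This is \cite[Theorem 1.1]{Seward}, combined with the equality of the
relative Rokhlin and Kolmogorov--Sinai entropies proved in the same
paper.
\item Every ergodic automorphism of finite entropy is isomorphic to a
minimal uniquely ergodic subshift \cite{Krieger72}.
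\end{itemize}

Choose such a partition with Shannon entropy less than $\beta_1$.
Represent $\mathbf Y$, and the factor generated by the partition, by
minimal uniquely ergodic subshifts $Y$ and $W$.
Then $Y$ has no periodic points, $h(Y)=\alpha$ and $h(W)<\beta_1$.
The extension $\mathbf X\to\mathbf Y$ is isomorphic to the projection
$\pi\colon Y\times W\to Y$, for a suitable invariant measure on
$Y\times W$.
By \eqref{eq: support function},
\[
h^w(\pi)=\alpha+wh(W)<\alpha_1+w\beta_1\leq h^w(\pi')
\qquad(0\leq w<\infty),
\]
and $h^\infty(\pi)=h(W)<\beta_1\leq h^\infty(\pi')$.
So $\pi$ embeds in $\pi'$ by Theorem \ref{theorem: embedding}.
Let $\mu$ be the image of the measure on $Y\times W$. \qed

\section{Examples}\label{section: examples}

We write $[t_1,\dots,t_k]$ for the symbol-by-symbol code between full
shifts whose fibers on the alphabet have sizes $t_1,\dots,t_k$.
Its weighted entropy is $\log\sum_jt_j^w$ for finite $w$, and
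$\log\max_jt_j$ for $w=\infty$.
The first two examples show that the classical entropies do not
suffice.

\begin{example}
Let $\pi=[1,1,1,16]$ and $\pi'=[6,6,6]$.
Then $h(Y)>h(Y')$ since $4>3$, and $h(X)>h(X')$ since $19>18$.
However,
\[
h^{1/2}(\pi)=\log7<\log(3\sqrt6)=h^{1/2}(\pi'),
\]
so $\pi'$ is not a factor of $\pi$.
Realize these codes by separated digit sets $D,D'$ with $b=a-1$ and $a$
large.
Then $K_D$ has larger Hausdorff dimension than $K_{D'}$, but no
Lipschitz map of $K_D$ onto $K_{D'}$ commutes with $T$.
\end{example}

\begin{example}
Let $\pi=[4,4,4]$ and $\pi'=[5,1,\dots,1]$, with ten entries equal to
$1$.
For $0\leq w\leq1$, we have $3\cdot4^w\leq4^w+8<5^w+10$.
So $h^w(\pi)<h^w(\pi')$ on the whole Feng--Huang range, and also at
$w=\infty$.
However, $h^2(\pi)=\log48>\log35=h^2(\pi')$, so $\pi$ does not embed in
$\pi'$.
\end{example}

The last example shows that Theorem \ref{theorem: embedding} needs a
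hypothesis such as (a) or (b).

\begin{example}\label{example: fiber-mixing}
Let $X$ be the smallest subshift containing the two points
\[
x=\cdots\mathtt{aaacaaa}\cdots,\qquad
\tilde x=\cdots\mathtt{bbbcaaa}\cdots,
\]
with $\mathtt c$ at the origin.
Let $\pi$ send $\mathtt a,\mathtt b$ to $0$ and $\mathtt c$ to $1$.
All weighted entropies of $\pi$ vanish.
The only periodic point of $Y$ is $0^\infty$, and its fiber consists of
two fixed points.

Let $W\subset\{0,1\}^{\Z}$ be the golden mean shift, and define
\[
\pi'\colon\{0,1\}^{\Z}\times W\to\{0,1\}^{\Z},\qquad
\pi'(s,z)_i=s_i+s_{i+1}\bmod2 .
\]
All weighted entropies of $\pi'$ are positive.
Its domain has exactly two fixed points, and both lie over $0^\infty$.
Hence every $\pi_p$ embeds in $\pi'$.

Suppose that $(\varphi,\psi)$ is an embedding of $\pi$ in $\pi'$.
The points $\varphi(x)$ and $\varphi(\tilde x)$ lie in one fiber, so
their $s$-components are equal or complementary.
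They are right asymptotic, so the $s$-components are equal.
But they are left asymptotic to the two different fixed points, whose
$s$-components are complementary.
This is a contradiction.
\end{example}

\end{document}
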